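# Interference Alignment over Rayleigh Fading MIMO Channels: Computation in Polynomial Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a $K$-user MIMO interference channel with $M$ antennas per transmitter, $N$ antennas per receiver and $d$ data streams per user. Linear interference alignment is NP-hard for arbitrary channel matrices. For random channels it is known when aligned beamformers exist, but not whether they can be found efficiently. In this paper we give a randomized algorithm that finds them in polynomial time under Rayleigh fading. It applies whenever $K\ge4$, $\min\{M,N\}\ge 2d$ and alignment is feasible. With probability $1-\delta$, it computes an aligned solution to accuracy $\epsilon$ in $(KMN/\delta)^{O(1)}\log\log(4/\epsilon)$ arithmetic operations. The exponent is an absolute constant, so the numbers of users, antennas and streams may all grow. The algorithm draws an already aligned channel by a Langevin iteration and then deforms it into the given channel. The analysis does not require the Langevin iteration to mix.

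## I. Introduction

Consider a wireless network in which several transmitter–receiver pairs share one frequency band. At high SNR, the throughput of linear transceivers is governed by the number of streams that can be delivered free of interference. Interference alignment [1] increases this number by confining all interference at each receiver to a small subspace. The beamformers that do so are the solutions of a system of bilinear equations. A designer needs to know whether this system has a solution, and how to compute one.

Razaviyayn, Sanjabi and Luo [2] proved that the existence question is NP-hard when the channel matrices are arbitrary. Their hard instances are highly degenerate, and later work turned to generic channels. There, counting equations and unknowns gives a necessary condition [3]–[5], and a randomized rank test decides feasibility [7]. Ruan, Lau and Win [6] showed that a symmetric network with $\min\{M,N\}\ge2d$ is feasible exactly when $M+N\ge(K+1)d$. None of these results produces the beamformers.

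Much less is known about computation. Closed form solutions cover three users [1], [5] and a few special configurations [9]. Elsewhere the usual method is alternating minimization of the leaked power [10], [11], which is not known to reach a solution in polynomial time; see the survey [12]. Homotopy methods have also been proposed [13], without a bound on their running time. To our knowledge, no polynomial time algorithm was known even for $M=N$ and $d=2$.

The closest results concern Smale's 17th problem. Beltrán and Pardo [14] find a zero of a random dense polynomial system in average polynomial time by continuation from a random start system; see also [15]. Extensions to structured and sparse systems [16], [17] draw the equations independently. That assumption fails here, since the $d^2$ equations of a link share one channel matrix. Two difficulties result. The natural start system has a density weighted by a structured determinant [8], and we know no efficient way to sample it. Also, no polynomial bound on the condition number of the equations was available.

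In this paper, we show that alignment can be computed in polynomial time under Rayleigh fading, for all $K\ge4$ and throughout the feasibility region of [6] (Theorem 2). This includes every feasible symmetric network with $K\ge 4$ and $M=N$. We follow the continuation strategy of [14], but replace exact sampling by a *locally stationary* sample, meaning one with small relative Fisher information. Such a sample can be drawn in polynomial time [18]. We prove that its law is almost preserved along the continuation path, and that the equations are well conditioned under every such law (Theorem 1).

The result is a complexity bound rather than a practical design. Our proof gives a very large exponent, and we report no simulations. Asymmetric networks and the range $\min\{M,N\}<2d$ remain open.

## II. System Model

Let $H_{kj}\in\mathbb C^{N\times M}$ be the channel from transmitter $j$ to receiver $k$. All entries are independent standard complex Gaussians. User $k$ transmits through $V_k\in\mathbb C^{M\times d}$ and receives through $U_k\in\mathbb C^{N\times d}$, both with orthonormal columns. The alignment conditions are

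$$U_k^*H_{kj}V_j=0\quad(j\ne k),\qquad \operatorname{rank}(U_k^*H_{kk}V_k)=d. \tag{1}$$

Our algorithm reads only the cross channels, denoted collectively by $H$. Hence the rank conditions hold almost surely, and a *solution* will mean a tuple of column spaces satisfying the first equations in (1). We assume

$$K\ge4,\qquad \min\{M,N\}\ge2d,\qquad M+N\ge(K+1)d. \tag{2}$$

After switching off antennas, we may assume equality in the last condition. After taking adjoints, we may assume $M\le N$. Put

$$r=K-1,\quad n=Kd,\quad m=Krd^2,\quad p=M-d,\quad q=N-d .$$

Then $p+q=rd$ and $d\le p\le q$.

As in [14], we count operations on real numbers. Elementary functions and uniform or Gaussian samples have unit cost. We write $\|\cdot\|$ for the Euclidean or Frobenius norm and $\|\cdot\|_2$ for the spectral norm. The constants $c_i$, and those implied by $O(\cdot)$, are absolute. "Polynomial" means $(n/\delta)^{O(1)}$, where $0<\delta<1/2$.

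Complete the beamformers to unitary matrices $[U_k,U_k^\perp]$ and $[V_j,V_j^\perp]$, which we call *frames*, and write

$$[U_k,U_k^\perp]^*H_{kj}[V_j,V_j^\perp]=\begin{pmatrix}R_{kj}&B_{kj}\\ A_{kj}&C_{kj}\end{pmatrix}. \tag{3}$$

Nearby beamformers are $V_j+V_j^\perp X_j$ and $U_k^*+Y_k(U_k^\perp)^*$, with $X_j\in\mathbb C^{p\times d}$ and $Y_k\in\mathbb C^{d\times q}$. In the unknown $x=(X_j,Y_k)\in\mathbb C^m$, the alignment equations become

$$R_{kj}+(Jx)_{kj}+Y_kC_{kj}X_j=0,\qquad (Jx)_{kj}=B_{kj}X_j+Y_kA_{kj}. \tag{4}$$

The $m\times m$ matrix $J=J(z)$ is linear in $z=(A,B)\in\mathbb C^D$, where $D\le n^3$. It satisfies $\|J\|_2\le\|z\|$ and $\|J\|=\sqrt d\,\|z\|$. Let $\sigma(z)$ be its least singular value and let $\Delta=\det J$.

The network is feasible by [6, Cor. 3.3], and this is equivalent to $\Delta\not\equiv0$ [7]. Outside a proper algebraic subset of channels, the solutions are finite in number and $J$ is invertible at each of them [7], [8].

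Replacing the frames by other frames for the same column spaces multiplies $J$ on both sides by unitary matrices. A function of $z$ is *invariant* if such changes preserve it. Finally, let $\gamma$ be the standard complex Gaussian measure, and define

$$W_t(z)=\det(t^2I+J^*J),\qquad t>0 .$$

## III. Conditioning of the Alignment Equations

Call a probability measure $\mu=u^2W_t\gamma$ on $\mathbb C^D$ *$\delta$-stationary* if $u$ is smooth, positive and invariant, and

$$\int\|\nabla u\|^2\,W_t\,d\gamma\le\delta .$$

Such a measure may be far from the normalization of $W_t\gamma$ in total variation. It still avoids ill conditioned points.

**Theorem 1.** *There is a constant $c_0$ such that, for every $t>0$ and every $\delta$-stationary $\mu$,*

$$\|z\|\le(n/\delta)^{c_0}\quad\text{and}\quad \sigma(z)\ge(\delta/n)^{c_0}$$

*with $\mu$-probability $1-O(\delta)$.*

We need four lemmas, whose proofs are in the Appendix. Put $\omega=K\delta^{-1/d}$ and $L=7\omega$. Let $A_k=[A_{kj}]_{j\ne k}\in\mathbb C^{q\times rd}$, and let $B_j\in\mathbb C^{rd\times p}$ be the stack of the blocks $B_{kj}$, $k\neq j$.

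**Lemma 1.** *There is a vector $\Phi$ of polynomials in $z$ such that $\nu=\|\Phi\|^2\gamma$ is a probability measure and $\mu(E)\le2\nu(E)+\delta$ for every event $E$. With $\nu$-probability at least $1-\delta$,*

$$\text{every block row and block column of $A$ and of $B$ has spectral norm at most } L\sqrt d. \tag{5}$$

A *selection* $\mathcal S$ is a $K$-tuple of subspaces of $\mathbb C^d$. Let $|\mathcal S|$ be the sum of their dimensions, and let $|\mathcal S|_i$ be this sum with the $i$-th term omitted. Let $(G_i)$ be either the family $(A_i)$, with $\ell=q$ rows, or the family $(B_i^*)$, with $\ell=p$ rows. Denote by $G_i^{\mathcal S}$ the restriction of $G_i$ to $\bigoplus_{i'\ne i}\mathcal S_{i'}$. It has $\min\{\ell,|\mathcal S|_i\}$ singular values. Let $g_i$ be the number of these that are at most $\eta\sqrt d$, and put $s=1+\min_i\big|\ell-|\mathcal S|_i\big|$.

**Lemma 2.** *Let $\eta=\omega^{-c_1}$ with $c_1$ large enough. Outside a set of $\nu$-measure $\delta$, every $z$ satisfying (5) has the following property. For both families and every selection with $s\ge d/2$,*

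$$s\sum_i g_i\le\tfrac{10}{9}\,d\,\min\{|\mathcal S|,\,n-|\mathcal S|\}. \tag{6}$$

In the next lemma and in the proof of Theorem 1, a dot denotes the complex derivative in a direction $\dot z$.

**Lemma 3.** *Let $\Gamma$ be a vector of polynomials divided by a nonzero scalar polynomial, all of degree at most $n^3$. Outside a set of $\nu$-measure $n^{O(1)}/\Lambda^2$, we have $\|\dot\Gamma\|\le\Lambda\|\Gamma\|\,\|\dot z\|$ for all $\dot z$.*

**Lemma 4.** *For $\alpha_j,\beta_k\in[0,1]$, let $\bar\alpha$ be the mean of the $\alpha_j$ and put*

$$\Psi=\sum_j\alpha_j\Big(\frac pd-1+\alpha_j\Big)+\sum_k\beta_k\Big(\frac qd-1+\beta_k\Big).$$

*Then*

$$\Psi-\sum_{j\ne k}\alpha_j\beta_k\ge\frac{Kp}{48d}\,\bar\alpha^2(1-\bar\alpha)^2 .$$

The proof of Theorem 1 shows that almost null vectors of $J$ and $J^*$ must have large numerical rank, and then that their singular subspaces must overlap. Counting dimensions according to the rank of a null vector is an idea of Schofield [20]; we need a quantitative form of it.

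*Proof of Theorem 1.* By Lemma 1 it suffices to work under $\nu$. We assume (5), (6) and $\Delta\ne0$. The bound on $\|z\|$ follows from (5), as does $\|J\|_2\le2L\sqrt d$. Let $\Lambda=(n/\delta)^{c_2}$. The argument will produce an absolute constant $I_0$ that does not depend on $c_2$, and $c_2$ is then taken large enough. Suppose, for a contradiction, that $\sigma<\Lambda^{-I_0-3}$.

Let $(J^{-1})_{li}$ be an entry of $J^{-1}$ of largest modulus, and put

$$\lambda=1/(J^{-1})_{li},\qquad x=(X_j,Y_k)=\lambda J^{-1}e_i .$$

Then $Jx=\lambda e_i$, $1\le\|x\|\le\sqrt m$ and $|\lambda|\le m\sigma\le\Lambda^{-I_0-2}$. For fixed $(l,i)$, both $\lambda$ and $x$ are rational functions of $z$. Differentiation gives

$$J(\dot z)\,x=\dot\lambda e_i-J\dot x. \tag{7}$$

Apply Lemma 3, for all pairs $(l,i)$, to $\lambda$, to $x$, and to the vectors

$$\Gamma=(\tau^{d-e}\wedge^eX)_{e=0}^{d}.$$

Here $X$ is any of the $2K$ blocks of $x$, $\wedge^eX$ lists its $e\times e$ minors, and $\tau\in\{\Lambda^{-1},\dots,\Lambda^{-I_0}\}$. The total exceptional measure is at most $\delta$ for large $c_2$.

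For a transmitter block, $\|\Gamma\|^2=\det(\tau^2I+X^*X)$. Along a complex line,

$$\tau^2\operatorname{Tr}\big[(\tau^2I+XX^*)^{-1}\dot X(\tau^2I+X^*X)^{-1}\dot X^*\big]=\partial\bar\partial\log\|\Gamma\|^2\le\frac{\|\dot\Gamma\|^2}{\|\Gamma\|^2}.$$

Receiver blocks are handled by transposition. Define the *$\tau$-tail* of a matrix of the same size as $X$ by projecting away, on both sides, the singular vectors of $X$ with singular value at least $\tau$. We obtain

$$|\dot\lambda|\le\Lambda|\lambda|\|\dot z\|,\qquad\|\dot x\|\le\Lambda\|x\|\|\dot z\|,\qquad\|\tau\text{-tail of }\dot X\|\le2\tau\Lambda\|\dot z\|. \tag{8}$$

Let $w=(w_{kj})$ be a unit vector with $\|J^*w\|=\sigma$. Write $w_{\cdot j}\in\mathbb C^{rd\times d}$ and $w_{k\cdot}\in\mathbb C^{d\times rd}$ for its block columns and block rows. The blocks of $J^*w$ are $B_j^*w_{\cdot j}$ and $w_{k\cdot}A_k^*$.

Let $a_j(\tau)$, $b_k(\tau)$, $a'_j(\tau)$, $b'_k(\tau)$ count the singular values at least $\tau$ of $X_j$, $Y_k$, $w_{\cdot j}$, $w_{k\cdot}$, respectively. Dropping the subscript means summing over it.

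*Step 1: small ranks grow geometrically.* Put $\rho=\eta/(4L\sqrt K)$. We claim that if $\rho\tau\ge1/\Lambda$, then

$$\begin{aligned}
b(\rho\tau)&\ge\min\Big\{\frac q9,\frac{4q}{5d}\,a(\tau)\Big\},&\quad a(\rho\tau)&\ge\min\Big\{\frac p9,\frac{4p}{5d}\,b(\tau)\Big\},\\
b'(\rho\tau)&\ge\min\Big\{\frac p9,\frac{4p}{5d}\,a'(\tau)\Big\},& a'(\rho\tau)&\ge\min\Big\{\frac q9,\frac{4q}{5d}\,b'(\tau)\Big\}.
\end{aligned} \tag{9}$$

We prove the two inequalities on the left. The others follow by exchanging transmitters and receivers. In both cases $P$ denotes the projector onto $\bigoplus_{k\neq j}\mathcal S_k$.

For the first, let $\mathcal S_k$ be spanned by the left singular vectors of $Y_k$ with singular value below $\rho\tau$. Let $v$ be a unit vector in the span of the left singular vectors of $X_j$ with singular value at least $\tau$. Then $v=X_jf$ with $\|f\|\le1/\tau$. Since $B_{kj}X_j=(Jx)_{kj}-Y_kA_{kj}$,

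$$\|PB_jv\|\le\big(|\lambda|+\rho\tau L\sqrt d\,\big)/\tau\le\eta\sqrt d .$$

Suppose $b(\rho\tau)\le q/9$. Then $|\mathcal S|_j-p\ge8q/9$, so $s\ge8q/9$ and $g_j\ge a_j(\tau)$. Now (6) gives $\frac89q\,a(\tau)\le\frac{10}9d\,b(\rho\tau)$.

For the second, let $\mathcal S_k$ be spanned by the left singular vectors of $w_{k\cdot}$ with singular value at least $\rho\tau$. Let $v=w_{\cdot j}f$, with $\|f\|\le1/\tau$, be a unit vector in the span of the left singular vectors of $w_{\cdot j}$ with singular value at least $\tau$. Then $\|v-Pv\|\le\rho\sqrt K\le1/2$, and

$$\|B_j^*Pv\|\le\sigma/\tau+L\sqrt d\,\rho\sqrt K\le\eta\sqrt d/2\le\eta\sqrt d\,\|Pv\| .$$

Suppose $b'(\rho\tau)\le p/9$. Then $s\ge8p/9$ and $g_j\ge a'_j(\tau)$, so (6) gives the claim.

At $\tau=1/(2n)$ we have $b'\ge1$, and $a\ge1$ or $b\ge1$. Note that $q\ge3d/2$ and $pq\ge(K-2)d^2$. By (9), two steps multiply $a$ and $b'$ by at least $\frac{16}{25}(K-2)\ge K^{1/6}$, until they reach $p/9$. This takes $O(1+\log d/\log K)$ steps. One more step gives $a'\ge4q/45\ge n/30$.

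Each step divides the threshold by $\omega^{O(1)}$, and

$$\Big(1+\frac{\log d}{\log K}\Big)\Big(\log K+\frac1d\log\frac1\delta\Big)=O\Big(\log\frac n\delta\Big).$$

The total loss is therefore polynomial. For large $c_2$,

$$a(1/\Lambda)\ge p/9,\qquad a'(1/\Lambda)\ge n/30. \tag{10}$$

*Step 2: an approximate inclusion.* Let $\tau=\Lambda^{-e}$ with $1\le e\le I_0-3$, and put $\tilde\tau=\tau\Lambda^{-3}$. Let $Q_j$ project onto the right singular vectors of $X_j$ with singular value at least $\tau$. Let $P_k$ do the same for the left singular vectors of $Y_k$. Define

$$\mathcal E=\{(E_{kj}):(I-P_k)E_{kj}(I-Q_j)=0\},$$

and let $\mathcal T\subseteq\mathbb C^m$ consist of the vectors all of whose blocks have zero $\tilde\tau$-tail. We claim that

$$\text{for each }E\in\mathcal E\text{ there is }\xi\in\mathcal T\text{ with }\|E-J\xi\|\le\|E\|/\Lambda. \tag{11}$$

With $+$ denoting the pseudoinverse, choose

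$$\dot B_{kj}=E_{kj}Q_jX_j^+,\qquad \dot A_{kj}=Y_k^+P_kE_{kj}(I-Q_j).$$

Then $J(\dot z)x=E$ and $\|\dot z\|\le\|E\|/\tau$. Let $\xi$ be $-\dot x$ with its $\tilde\tau$-tails removed. By (7) and (8),

$$\|E-J\xi\|\le\big(\Lambda|\lambda|+2L\sqrt d\cdot2\sqrt{2K}\,\tilde\tau\Lambda\big)\|E\|/\tau\le\|E\|/\Lambda .$$

*Step 3: $a(\tau)>29n/30$ after $O(1)$ uses of (11).* We start at $\tau=1/\Lambda$ and consider two cases.

*Case $q\le3600p$.* Put $\alpha_j=1-a_j(\tau)/d$ and $\beta_k=1-b_k(\tau)/d$, and let $\Psi(\tau)$ be the quantity in Lemma 4. The codimension of $\mathcal E$ is $d^2\sum_{j\ne k}\alpha_j\beta_k$, and that of $\mathcal T$ is $d^2\Psi(\tilde\tau)$. By (11), no nonzero $E\in\mathcal E$ is orthogonal to $J\mathcal T$. Hence $\dim\mathcal E\le\dim\mathcal T$, and Lemma 4 gives

$$\Psi(\tilde\tau)\le\Psi(\tau)-\frac{Kp}{48d}\,\bar\alpha^2(1-\bar\alpha)^2 .$$

We have $0\le\Psi\le3601Kp/d$. By (10), $1-\bar\alpha\ge p/(9n)\ge1/(12\cdot3601)$. Thus $\bar\alpha<1/30$ after a bounded number of steps.

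*Case $q>3600p$.* Here $K>3600$ and $n>3600p$, and we first eliminate the receiver variables. Let $\mathcal R$ be a selection with $\mathcal R_j\subseteq\operatorname{range}Q_j$. We apply Lemma 2 to the family $(A_k)$ and the selection $\mathcal S$ of orthogonal complements. Note that $q-|\mathcal S|_k=|\mathcal R|_k-p$.

Let $\Pi_k$ project onto $\ker A_k$. By a singular value decomposition, split $\bigoplus_{j\ne k}\mathcal R_j$ into a subspace $\mathcal N_k$ on which $\|\Pi_kv\|\ge\frac{\eta}{2L}\|v\|$ and a subspace $\mathcal N'_k$ on which the reverse inequality holds.

For $v\in\mathcal N_k'$, write $v-\Pi_kv=A_k^*y$ with $y$ linear in $v$. Then $\|y\|\ge\|v\|/(2L\sqrt d)$. Since $v$ is orthogonal to $\bigoplus_{j\neq k}\mathcal S_j$,

$$\|(A_k^{\mathcal S})^*y\|\le\|\Pi_kv\|\le\eta\sqrt d\,\|y\| .$$

So $\dim\mathcal N'_k\le g_k+\max\{0,|\mathcal R|_k-p\}$. Equivalently, $\dim\mathcal N_k\ge\min\{p,|\mathcal R|_k\}-g_k$.

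Consider the vectors $E$ for which the columns of $E_{k\cdot}^*$ lie in $\mathcal N_k$ for every $k$. They belong to $\mathcal E$. The map $\Pi:(E_{k\cdot})\mapsto(E_{k\cdot}\Pi_k)$ multiplies their norms by at least $\eta/(2L)>1/\Lambda$. By (11), no nonzero such $\Pi E$ is orthogonal to $\Pi J\mathcal T$. Moreover, $\Pi J\xi$ depends only on the transmitter blocks of $\xi$, because $A_k\Pi_k=0$. Comparing dimensions gives

$$d\sum_k\big(\min\{p,|\mathcal R|_k\}-g_k\big)\le\sum_j\Big[pd-\big(p-a_j(\tilde\tau)\big)\big(d-a_j(\tilde\tau)\big)\Big]. \tag{12}$$

First take $|\mathcal R|=\lceil p/9\rceil$, as (10) permits. Then $s\ge8p/9$, so (6) gives $\sum g_k\le2|\mathcal R|$. The left side of (12) is at least $d(K-3)p/9$, and the right side is at most $2p\,a(\tilde\tau)$. Hence $a(\tilde\tau)\ge(K-3)d/18\ge3p$.

Now repeat at the new threshold with $|\mathcal R|=3p$. Then $|\mathcal R|_k\ge2p$ and $s\ge p$, so $\sum g_k\le4d$. By (12), $\sum_j(d-a_j)^2\le4d^2$ at the next threshold. Therefore $n-a\le2d\sqrt K<n/30$.

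In both cases, $a(\Lambda^{-I_0})>29n/30$ for an absolute constant $I_0$.

*Step 4: overlap.* By Step 3 and (10), some $j$ satisfies $a_j(\Lambda^{-I_0})+a'_j(1/\Lambda)>d$. The corresponding right singular subspaces of $X_j$ and $w_{\cdot j}$ then intersect in $\mathbb C^d$. Hence

$$\|w_{\cdot j}X_j^*\|\ge\Lambda^{-I_0-1}.$$

Take the unit direction $\dot z$ in which only $B_j$ varies, with $\dot B_j$ a positive multiple of $w_{\cdot j}X_j^*$. By (7) and (8),

$$\|w_{\cdot j}X_j^*\|=\langle w,J(\dot z)x\rangle\le|\dot\lambda|+\sigma\|\dot x\|\le2m\Lambda\sigma\le\Lambda^2\sigma .$$

This contradicts $\sigma<\Lambda^{-I_0-3}$. ∎

## IV. A Strategy for Linear Transceiver Design

It is easy to construct a channel $H^0$ together with a solution: choose the frames, and set $R=0$ in (3). We then follow this solution along the path

$$H^\theta=H^0\cos\theta+H\sin\theta,\qquad0\le\theta\le\pi/2 .$$

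The cost depends on how the blocks $z$ of $H^0$ are chosen. We draw them by a Langevin iteration for the potential

$$\phi(z)=\|z\|^2-\log W_t(z),\qquad t=(\delta/n)^{c_0}\sqrt{\delta/m}.$$

One iteration with step $h$ is

$$z\leftarrow z-h\nabla\phi(z)+\sqrt{2h}\,\xi,\qquad\xi\sim\mathcal N(0,I_{2D}), \tag{13}$$

where $z$ is regarded as a real vector. It advances time by $h$. A *Newton step* moves the beamformers by $x=-J^{-1}R$, as in (4), and forms new frames. Fig. 1 gives the algorithm. The parameters $h$ and $T$ are fixed in the proof of Theorem 2, and $c_3$ is a small constant.

> 1. Draw $z\sim\gamma$. Run (13) up to a uniformly random time in $[0,Th]$, shortening the last step as needed.
> 2. Draw Haar distributed frames and standard Gaussian blocks $C$. Define $H^0$ by (3) with $R=0$.
> 3. Set $\theta=0$ and $L_H=1+\|H^0\|+\|H\|$.
> 4. **repeat**
> 5. &emsp; Compute $\chi=\|J^{-1}\|$ for $H^\theta$ in the current frames.
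> 6. &emsp; Set $\theta\leftarrow\min\{\pi/2,\ \theta+c_3/(L_H\chi)^2\}$ and take one Newton step for $H^\theta$.
> 7. **until** $\theta=\pi/2$
> 8. Take $O(\log\log(4/\epsilon))$ further Newton steps.

**Fig. 1.** Alignment by continuation from a locally stationary start.

The next lemma is a version of the condition length bound of Shub [23]. Its proof is in the Appendix.

**Lemma 5.** *Suppose the initial solution continues to solutions of all $H^\theta$ with invertible $J$, and let $\chi_\theta=\|J^{-1}\|$ along this path. Then the loop in Fig. 1 ends after*

$$1+O\Big(L_H^2\int_0^{\pi/2}\chi_\theta^2\,d\theta\Big)$$

*iterations, and the output is within distance $\epsilon$ of exactly aligned beamformers for $H$.*

**Theorem 2.** *Assume (2), and let $0<\delta,\epsilon<1/2$. There is a randomized algorithm that uses*

$$(KMN/\delta)^{O(1)}\log\log(4/\epsilon)$$

*operations and, with probability at least $1-\delta$, returns beamformers within distance $\epsilon$ of an exact solution of (1). The probability is over the Rayleigh fading channel and the algorithm's random choices.*

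*Proof.* We show that Fig. 1 stays within this budget with probability $1-O(\delta)$. It then suffices to rescale $\delta$ and to stop the algorithm when the budget is exceeded. Put $\kappa=\delta t^2/n^8$.

*The start is locally stationary.* We use the following theorem of Balasubramanian, Chewi, Erdogdu, Salim and Zhang [18]. Let $\pi\propto e^{-\phi}$ on $\mathbb R^{2D}$, with $\nabla\phi$ Lipschitz with constant $L_t$, and let $h<1/(6L_t)$. The laws $\mu_s$ of iteration (13) at time $s$ satisfy

$$\frac1{Th}\int_0^{Th}\mathrm{FI}(\mu_s\|\pi)\,ds\le\frac{2\,\mathrm{KL}(\mu_0\|\pi)}{Th}+16L_t^2Dh, \tag{14}$$

where $\mathrm{FI}(\mu\|\pi)=\int\|\nabla\log(d\mu/d\pi)\|^2d\mu$.

In our case $\pi\propto W_t\gamma$, and

$$W_t=\det\begin{pmatrix}tI&-J^*\\J&tI\end{pmatrix}.$$

This block matrix is $tI$ plus a skew-Hermitian matrix, so its inverse has spectral norm at most $1/t$. Differentiating its log-determinant twice shows that we may take $L_t=2+2d/t^2$. Also $t^{2m}\le W_t\le(1+\|z\|^2)^m$, so

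$$\mathrm{KL}(\gamma\|\pi)=\log\int W_t\,d\gamma-\int\log W_t\,d\gamma\le m\log\frac{1+D+m}{t^2}.$$

Choose $h=\delta\kappa/(32L_t^2D)$. A polynomial $T$ then makes the right side of (14) at most $\delta\kappa$. Each iteration requires only one matrix inversion and some matrix products.

By Markov's inequality, with probability at least $1-\delta$ the stopping time gives a law $\mu$ with $\mathrm{FI}(\mu\|\pi)\le\kappa$. Fix such a time, not a multiple of $h$. Then $\mu$ is a Gaussian convolution, so it has a smooth positive density. This density is invariant, because $\phi$, $\gamma$ and the noise are. Hence $\mu=u^2W_t\gamma$ is $\delta$-stationary, and in fact

$$\int\|\nabla u\|^2W_t\,d\gamma\le\kappa. \tag{15}$$

In terms of the singular values $\sigma_i$ of $J$, we have $W_t=|\Delta|^2\prod_i(1+t^2/\sigma_i^2)$. Theorem 1 and the choice of $t$ therefore give

$$\int u^2|\Delta|^2d\gamma\ge1-O(\delta). \tag{16}$$

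The same product formula gives

$$(1+\|J^{-1}\|^2)\,|\Delta|^2\le W_t/t^2. \tag{17}$$

*An invariant measure.* Consider triples $(H^0,\zeta,H)$, where $\zeta$ is a solution for $H^0$. Give the two channels independent Gaussian laws, and count each solution once. By the coarea formula, as used in [8] and [14], a constant multiple $\varrho$ of this measure has a second description. The frames are Haar distributed, $R=0$, and $z$ has the measure $|\Delta|^2\gamma$. The blocks $C$ and the channel $H$ are independent standard Gaussians.

From now on, a dot denotes $d/d\theta$. Channels having a singular solution lie in a proper complex algebraic subset, which has real codimension at least two. So almost every path $H^\theta$ avoids them, and continuation is a bijection between solution sets. Rotation preserves the Gaussian law of $(H^0,H)$. Consequently the flow

$$(H^0,\zeta,H)\mapsto(H^\theta,\zeta^\theta,\dot H^\theta)$$

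preserves $\varrho$.

Being invariant, $u$ is a function of the triple. The algorithm's initial triple has law $(W_t/|\Delta|^2)\,u^2\varrho\ge u^2\varrho$. By (16), the probability of any event exceeds its $u^2\varrho$-measure by at most $O(\delta)$.

*The start law is almost preserved.* Let $u_\theta$ be the value of $u$ along the flow. Differentiating (4) gives $\|\dot x\|\le\chi_\theta\|\dot H^\theta\|$. Move the frames with no rotation inside the signal spaces or their complements. Since $R=0$, the derivatives of $A_{kj}$ and $B_{kj}$ are the corresponding blocks of $\dot H^\theta$ plus $C_{kj}\dot X_j$ and $\dot Y_kC_{kj}$, respectively. Thus

$$\|\dot z\|^2\le\|\dot H^\theta\|^2\,(1+\|C\|^2)\,(1+\chi_\theta^2).$$

The expectations of $\|H\|^2$ and $\|C\|^2$ are at most $n^4$. Invariance of $\varrho$, together with (15) and (17), gives

$$\int|\dot u_\theta|^2d\varrho\le2n^8\kappa/t^2=2\delta\qquad\text{for every }\theta .$$

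By the Cauchy–Schwarz inequality, $\int\sup_\theta|u_\theta-u_0|^2d\varrho\le5\delta$. Let $\mathcal B$ be the set where this supremum of $|u_\theta-u_0|$ exceeds $u_0/2$. Then $\int_{\mathcal B}u_0^2\,d\varrho\le20\delta$.

Outside $\mathcal B$ we have $u_0\le2u_\theta$ for all $\theta$. Using invariance and (17) once more,

$$\int_{\mathcal B^c}u_0^2\int_0^{\pi/2}\chi_\theta^2\,d\theta\,d\varrho\le4\int_0^{\pi/2}\!\!\int u_\theta^2\chi_\theta^2\,d\varrho\,d\theta\le\frac{7}{t^2}.$$

So $\int\chi_\theta^2\,d\theta\le7/(\delta t^2)$ with probability $1-O(\delta)$. By Theorem 1 and Markov's inequality, $L_H$ is also polynomial with probability $1-O(\delta)$. Lemma 5 completes the proof. ∎

We close with three remarks. First, lines 1 and 2 of Fig. 1 do not read the channel, so they can be run in advance. Second, taking $\epsilon$ inversely proportional to the SNR keeps the leakage at the noise level. The cost of the accuracy needed for all $Kd$ degrees of freedom thus grows only like $\log\log\mathrm{SNR}$.

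Third, the result extends to channels $a_{kj}\Sigma_kH_{kj}\Theta_j$ with known nonzero path gains $a_{kj}$ and known invertible antenna correlation factors $\Sigma_k,\Theta_j$. One aligns $H$ and applies the inverse factors to the beamformers. Their condition numbers enter only through the required accuracy $\epsilon$.

## V. Appendix: Proofs of Lemmas 1–5

*Proof of Lemma 1.* By the Cauchy–Binet formula, $W_t=\|F\|^2$, where $F$ lists all $i\times i$ minors of $J$ multiplied by $t^{m-i}$, for $0\le i\le m$. The function $f=uF$ has norm one in $L^2(\gamma)$. Since $F$ is holomorphic, $\bar\partial f=(\bar\partial u)F$ has squared norm at most $\delta/4$.

Let $\Phi_0$ be the orthogonal projection of $f$ onto the entire functions. Hörmander's estimate for the Gaussian weight [19] states that

$$\|f-\Phi_0\|_{L^2(\gamma)}\le\|\bar\partial f\|_{L^2(\gamma)} .$$

Hence $\Phi_0\ne0$ and $\mu(E)\le2\int_E\|\Phi_0\|^2d\gamma+\delta/2$. Let $\Phi$ be the normalization of $\Phi_0$, whose norm is at most one. This proves the comparison.

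The projection commutes with unitary changes of the variable $z$. Since $u$ is invariant, $\Phi$ transforms under changes of frames exactly as $F$ does. In particular, $\|\Phi\|$ is invariant. Multiplying $z$ by a phase is a change of frames, so each component of $\Phi$ is a homogeneous polynomial.

The first row $v\in\mathbb C^{rd}$ of $A_k$ occurs in only $d$ columns of $J$, and these columns are linear in $v$. Thus each minor of $J$ is homogeneous in $v$, of some degree $i\le d$. Multiplying $v$ by a phase is also a change of frames, so the corresponding component of $\Phi$ has the same degree in $v$.

Weighting by $e^{\|v\|^2/2}$ multiplies the squared norm of this component by $2^{rd+i}$. Therefore $\mathbb E_\nu e^{\|v\|^2/2}\le2^n$. By invariance, the same bound holds for $y^*A_k$ with any unit vector $y$. A $\frac12$-net of at most $25^n$ unit vectors gives

$$\nu\{\|A_k\|_2>a\}\le50^ne^{-a^2/8}.$$

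The same argument applies to $B_j$. Since $n\le d\omega$ and $\log(1/\delta)\le d\omega$, all $2K$ of these norms are at most $7\sqrt{d\omega}$ with probability at least $1-\delta$. Any block row or column then has norm at most $7\sqrt{Kd\omega}\le L\sqrt d$. ∎

*Proof of Lemma 2.* We begin with a Gaussian estimate of the type in [22]. The ordered squared singular values of a standard complex Gaussian $k\times(k+v)$ matrix have density

$$Z_{k,v}^{-1}\prod_i\lambda_i^ve^{-\lambda_i}\prod_{i<j}(\lambda_i-\lambda_j)^2,\qquad Z_{k,v}=\prod_{i=0}^{k-1}i!\,(i+v)!. \tag{18}$$

Suppose $k+v\le n$, and consider the event that the $g$ smallest are at most $y$. Bound each difference involving one of these by its larger term. Integrating, we find that the probability is at most

$$y^{g(v+g)}\frac{Z_{k-g,v+2g}}{Z_{k,v}}=y^{g(v+g)}\,\frac{\prod_{i=0}^{g-1}(k+v+i)!/(k-g+i)!}{\prod_{i=0}^{2g-1}(v+i)!}\le\left(\frac{2e^2ny}{(v+g)^2}\right)^{g(v+g)}. \tag{19}$$

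For the last inequality, pair the factorials in the denominator from the outside in. Each pair is at least $(v+g-1)!\,(v+g)!\ge((v+g)/e)^{2(v+g)}$.

Next fix a selection. In suitable orthonormal coordinates, the matrices $G_i^{\mathcal S}$, or their adjoints, are disjoint blocks of $z$. Under $\gamma$ they are independent standard Gaussian matrices. We claim that any event that is decreasing in their singular values is no more likely under $\nu$ than under $\gamma$.

To see this, integrate $\|\Phi\|^2$ over the other coordinates, and average over left and right unitary multiplication of each block. The resulting weight is plurisubharmonic and depends only on the singular values. On diagonal blocks it is subharmonic and radial in each entry. It is therefore nondecreasing in each singular value.

The density (18) is log-supermodular on the ordered cone, and so is a product of such densities. The FKG inequality [21] says that an increasing function and a decreasing function are nonpositively correlated under such a density. This proves the claim.

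It remains to take a union bound. Fix the dimensions of the $\mathcal S_i$ and the numbers $g_i$, and suppose they violate (6). Put

$$h=\min\{|\mathcal S|,n-|\mathcal S|\},\qquad S=s\sum_i g_i .$$

Then $S\ge d/2$ and $dh<0.9S$.

Approximate orthonormal bases of the $\mathcal S_i$, or of their complements if $|\mathcal S|>n/2$, to within $\eta/(2L)$ in spectral norm. By a volume comparison, a net of $(6L/\eta)^{2dh}$ selections suffices. The projectors change by at most $\eta/L$. Under (5), the singular values change by at most $\eta\sqrt d$.

For a fixed selection in the net, apply the claim and (19) with $y=4\eta^2d$. Here $v+g_i\ge s\ge d/2$ whenever $g_i\ge1$. The probability is thus at most $(240K\eta^2)^S$.

For given $S$, there are at most $2(K+1)^{2S}$ choices of the dimensions and the $g_i$. Summing over both families, the total probability is at most

$$4\sum_{S\ge d/2}\Big[240K(K+1)^2(6L)^{1.8}\eta^{0.2}\Big]^S .$$

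For large $c_1$ the bracket is at most $\omega^{-4}$. The total is then at most $8\omega^{-2d}\le\delta$. ∎

*Proof of Lemma 3.* Condition on all coordinates but one, say $y$. Every entire function $f$ satisfies $|f(y)|^2e^{-|y|^2}\le\|f\|_{L^2(\gamma)}^2$. The conditional density of $y$ is therefore at most $1/\pi$, and a disc of radius $a$ has probability at most $a^2$.

Let $f$ be a nonzero scalar polynomial in $y$ of degree at most $n^3$. If $|f'|>\Lambda|f|$, then $y$ lies within $n^3/\Lambda$ of a root. This has probability at most $n^9/\Lambda^2$.

Now let $f$ be a vector of polynomials, and let $\xi$ be an independent standard complex Gaussian vector. At any point where $\|f'\|>\Lambda\|f\|$, we have $|\xi^*f'|>\Lambda|\xi^*f|/4$ with probability at least $3/4$ over $\xi$. By Fubini's theorem, these points have measure at most $22n^9/\Lambda^2$.

Apply this to the numerator and the denominator of $\Gamma$ in each of the $D$ coordinates, with $\Lambda$ replaced by $\Lambda/(2\sqrt D)$. ∎

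*Proof of Lemma 4.* For $j\ne k$, put $y_{jk}=\alpha_j(1-\beta_k)$ and $y'_{jk}=\beta_k(1-\alpha_j)$. Since $p+q=rd$,

$$\Psi-\sum_{j\ne k}\alpha_j\beta_k=\frac1r\sum_{j\ne k}\Big[(y_{jk}-y_{jk}')^2+\Big(\frac pd-1\Big)y_{jk}+\Big(\frac qd-1\Big)y_{jk}'\Big].$$

We have $y+y'\le1$ and $(y-y')^2+y'/2\ge(y+y')^2/8$. Since $q/d\ge\max\{3/2,\,p/d\}$, the bracket is at least

$$\Big(\frac18+\max\Big\{0,\frac pd-\frac32\Big\}\Big)(y+y')^2\ge\frac{p}{12d}(y+y')^2 .$$

For $k\notin\{j,j'\}$ we have $\alpha_j(1-\alpha_{j'})\le y_{jk}+y'_{j'k}$. Average over these $k$ and sum over all $j,j'$. This gives

$$K^2\bar\alpha(1-\bar\alpha)\le\frac K{K-2}\sum_{j\ne k}(y_{jk}+y'_{jk}).$$

So the mean of $y+y'$ over the $Kr$ links is at least $\bar\alpha(1-\bar\alpha)/2$. The Cauchy–Schwarz inequality finishes the proof. ∎

*Proof of Lemma 5.* The norms of $H^\theta$ and $\dot H^\theta$ are at most $L_H$, and $L_H\chi\ge1$. The quadratic term in (4) has norm at most $L_H\|x\|^2$, and its derivative has norm at most $L_H\|x\|$.

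We maintain two properties at the start of each iteration. First, $L_H\chi^2\|R\|\le c_3$. Second, the continued solution has coordinates of norm $O(c_3)/(L_H\chi)$ in the current frames. Both hold initially.

While $\theta$ increases by at most $c_3/(L_H\chi)^2$, keep the frames fixed. Then $\|R\|\le2c_3/(L_H\chi^2)$, and $J$ changes by at most $c_3/\chi$ in spectral norm. For small $c_3$, the map

$$x\mapsto-J^{-1}\big(R_{kj}+Y_kC_{kj}X_j\big)_{k\neq j}$$

is a contraction of the ball $\|x\|\le1/(4L_H\chi)$. Its fixed point is the only solution in that ball, and it has norm at most $2\|J^{-1}R\|=O(c_3)/(L_H\chi)$. By continuity, it is the continued solution.

Moving the frames by such an $x$ changes $z$ by $O(L_H\|x\|)=O(c_3)/\chi$. Hence $\chi_\theta=(1+O(c_3))\chi$ throughout the interval, and the same holds for the value of $\chi$ after the Newton step.

That step leaves a residual of norm at most $L_H\|J^{-1}R\|^2=O(c_3^2)/(L_H\chi^2)$, and orthonormalization does not increase it. For small $c_3$, both properties are restored.

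Every iteration but the last therefore contributes at least $c_3/2$ to $L_H^2\int\chi_\theta^2\,d\theta$. This proves the bound on the number of iterations.

At $\theta=\pi/2$, the same estimates show that each Newton step squares $L_H\chi^2\|R\|$, up to a constant factor. The distance to the solution is $O(\chi\|R\|)=O(L_H\chi^2\|R\|)$. It falls below $\epsilon$ after $O(\log\log(4/\epsilon))$ steps. ∎
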